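\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cS{\mathcal{S}}
\newcommand\E{\mathbb{E}\,}
\newcommand\Prob{\mathbb{P}}
\newcommand\e{\mathrm{e}}

\title{A short proof of strictly weak consensus\\ in the compass model on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the compass model, agents on $\Z$ hold opinions on a circle, and neighbors compromise at random times. Gantert, Heydenreich and Hirscher proved that independent uniform initial opinions lead to \emph{weak consensus} (neighbors come to agree) but not to \emph{strong consensus} (there is no common limit). We give a short, self-contained proof of their theorem. Both halves come from looking at a single edge on which no interaction takes place for a while. The argument yields weak consensus for every initial distribution, with a uniform rate, and the classification of invariant measures follows at once.
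\end{abstract}

\section{Introduction}

\paragraph{Background.}
Models of opinion dynamics ask how much agreement repeated local compromise can produce. In the model of Deffuant et al.\ \cite{DNAW}, opinions are real numbers, and each compromise lowers the sum of their squares. This energy is a basic tool for proving consensus. It is no longer available when opinions are directions, and local and global agreement then turn out to be different matters.

\paragraph{The compass model.}
Let $\cS=\R/2\Z$ be the circle of perimeter $2$, and let $d$ be the arc length distance, so that $d\le1$. Fix $\mu\in(0,\frac12]$. The agent at $v\in\Z$ holds an opinion $\eta_t(v)\in\cS$ at time $t\ge0$, and each edge $e_v=\langle v,v+1\rangle$ carries a Poisson clock of rate one. When the clock of $e_v$ rings at time $t$, take $\delta\in[-1,1]$ with $\eta_{t-}(v)+\delta=\eta_{t-}(v+1)$ in $\cS$, and set
\begin{equation}\label{update}
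\eta_t(v)=\eta_{t-}(v)+\mu\delta,\qquad
\eta_t(v+1)=\eta_{t-}(v+1)-\mu\delta .
\end{equation}
The number $\delta$ is unique unless the two opinions are antipodal. In that case a fair coin attached to the ring chooses $\delta=\pm1$. The clocks, the coins and the initial configuration $\eta_0$ are independent. The model is called \emph{uniform} if the initial opinions are i.i.d.\ and uniform on $\cS$.

\paragraph{Previous work.}
The Deffuant model on $\Z$ was analyzed by Lanchier \cite{Lan} and H\"aggstr\"om \cite{Hag}. For real i.i.d.\ opinions and unrestricted averaging on infinite connected graphs of bounded degree, Gantert and Vilkas \cite{GV} and Elboim, Peres and Peretz \cite{EPP} proved, under moment assumptions, that all opinions converge to the initial mean. The compass model is due to Gantert, Heydenreich and Hirscher \cite{GHH}, who showed that it behaves differently. Theirs is the only earlier proof of this fact that we know of.

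\paragraph{Our results.}
We use the following notions from \cite{GHH}.

\begin{definition}
There is \emph{weak consensus in mean} if $\E d(\eta_t(v),\eta_t(v+1))\to0$ as $t\to\infty$, for all $v\in\Z$. There is \emph{strong consensus in probability} if some $\cS$-valued random variable $L$ satisfies $d(\eta_t(v),L)\to0$ in probability as $t\to\infty$, for all $v\in\Z$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{theorem}[{\cite[Thm.\ 1.1]{GHH}}]\label{main}
For every $\mu\in(0,\frac12]$, the uniform compass model on $\Z$ reaches weak consensus in mean and does not reach strong consensus in probability.
\end{theorem}

We obtain the first assertion for all initial distributions, translation invariant or not (Proposition \ref{weak}), and with the rate $O(1/\sqrt{\log t})$ (Corollary \ref{rate}). Because of this generality, the second theorem of \cite{GHH}, which has a separate proof there, becomes an immediate consequence.

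\begin{theorem}[{\cite[Thm.\ 1.2]{GHH}}]\label{inv}
A probability measure on $\cS^\Z$ is invariant for the compass model if and only if it is concentrated on the constant configurations.
\end{theorem}

\paragraph{Comparison with the original proof.}
Weak consensus is proved in \cite{GHH} in four stages: consensus on finite paths (Lemma 3.1), the existence of update patterns that flatten every configuration on a path (Corollary 3.2), monotonicity of the mean distance between neighbors (Lemma 5.2), and a block construction that leads to a contradiction (Proposition 5.1). The last two stages use the ergodic theorem. Strong consensus is excluded by ergodicity and a diagonal subsequence argument (Proposition 4.1).

Here the four stages are replaced by one recursive inequality, \eqref{rec} below, which comes from splitting an expectation according to whether one given clock rings. No update patterns, blocks, subsequences or ergodic theory are needed.

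We do take three ideas from \cite{GHH}: symmetry rules out strong consensus, the distances between neighbors are dominated by a linear process, and distance is lost when it accumulates on an edge that does not ring. Describing a linear process by a random walk is standard, see \cite[Chap.\ IX]{Lig} and, for averaging, \cite{AL}. So is writing a sum of hitting probabilities as an expected range. The new step is to combine these in a direct estimate of the loss at a single edge.

\paragraph{Organization of the paper.}
Section \ref{prelim} records the elementary properties of the model. Sections \ref{nostrong} and \ref{secweak} prove the two halves of Theorem \ref{main}. Section \ref{secinv} deduces Theorem \ref{inv}, and Section \ref{future} lists some questions.

\section{Preliminaries}\label{prelim}

\subsection{Silent edges and symmetries}
Call an edge \emph{silent} during a time interval if its clock does not ring in it. For an interval of length $s$, the edges are silent independently with probability $\e^{-s}$. Almost surely, the silent edges therefore cut $\Z$ into finite pieces, each of which sees finitely many rings, at distinct times. The process is constructed by applying \eqref{update} in chronological order within each piece.

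This construction commutes with shifts of $\Z$, so the uniform model is translation invariant in law. For fixed clocks and coins, it also commutes with rotating all opinions by the same angle. Hence, in the uniform model, each $\eta_t(v)$ is uniform on $\cS$, even conditionally on the clocks.

\subsection{Distances between neighbors}
Write $D_t(v)=d(\eta_t(v),\eta_t(v+1))\in[0,1]$. A ring of $e_v$ at time $t$ moves two opinions towards each other, by $\mu D_{t-}(v)$ each. By the triangle inequality,
\begin{equation}\label{dist}
D_t(v)=(1-2\mu)\,D_{t-}(v),\qquad
D_t(v\pm1)\le D_{t-}(v\pm1)+\mu\,D_{t-}(v),
\end{equation}
and all other distances are unchanged.

\section{Absence of strong consensus}\label{nostrong}

At any fixed time, distant agents are likely to have been separated by a silent edge from the start. They cannot then both be close to a common limit.

\begin{proposition}\label{notstrong}
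The uniform compass model on $\Z$ does not reach strong consensus in probability.
\end{proposition}

\begin{proof}
Suppose that it does, with limit $L$. Since $d$ is bounded, the convergence also holds in mean, and so
\[
\E d(\eta_t(v),L)=\lim_{s\to\infty}\E d(\eta_t(v),\eta_s(v)).
\]
By translation invariance, the right-hand side does not depend on $v$. Call it $\varepsilon_t$. Our assumption says that $\varepsilon_t\to0$.

Condition on the clocks, and suppose that one of $e_0,\dots,e_{n-1}$ is silent during $(0,t]$. Then $\eta_t(0)$ and $\eta_t(n)$ are functions of disjoint families of initial opinions and coins. They are thus independent and uniform, and their mean distance is $\frac12$. Consequently,
\[
2\varepsilon_t\ \ge\ \E d(\eta_t(0),\eta_t(n))\ \ge\ \tfrac12\big(1-(1-\e^{-t})^n\big).
\]
Letting $n\to\infty$ gives $\varepsilon_t\ge\frac14$ for every $t$, a contradiction.
\end{proof}

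\section{Weak consensus from any initial distribution}\label{secweak}

In this section the law of $\eta_0$ is arbitrary. Put $m(t)=\sup_{v\in\Z}\E D_t(v)\in[0,1]$.

\begin{proposition}\label{weak}
For every initial distribution, $m(t)\to0$ as $t\to\infty$.
\end{proposition}

The idea is to read \eqref{dist} as a transport of mass between edges. A silent edge receives mass and passes none on, yet the distance across it never exceeds $1$. Any surplus is lost.

To follow the mass, fix $t\ge0$. For $u\in\Z$, place a walker at $u$ at time $t$, and let $Z^u_r$ be its position at time $t+r$. Whenever the walker is at $w$ and $e_w$ rings, it moves to $w-1$ or $w+1$ with probability $\mu$ each and otherwise stays, using fresh randomness for each decision. Since the clocks are memoryless, $Z^u$ is a continuous-time simple random walk that jumps at rate $\mu$ in each direction. Let
\[
\rho(s)=\E\big|\{Z^0_r;\ 0\le r\le s\}\big|
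\]
be its expected range. This number is finite and does not depend on $t$. As the walk is a.s.\ unbounded, $\rho(s)\to\infty$ as $s\to\infty$.

\begin{lemma}\label{key}
For all $t\ge0$ and $s>0$,
\begin{equation}\label{rec}
m(t+s)\ \le\ \e^{-s}+\big(1-\e^{-s}\rho(s)\big)\,m(t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $v\in\Z$. Let $p_r(u,w)=\Prob(Z^u_r=w\mid\text{clocks})$, which is a function of the rings in $(t,t+r]$. We first check that a.s.
\begin{equation}\label{dom}
D_{t+s}(v)\le\sum_{u\in\Z}D_t(u)\,p_s(u,v).
\end{equation}
The process $\xi_r(w)=\sum_u D_t(u)\,p_r(u,w)$ starts from $\xi_0=D_t$. By the definition of the walkers, it changes at each ring according to \eqref{dist}, with equality throughout. The coefficients in \eqref{dist} are nonnegative, so each ring preserves the inequality $D_{t+r}\le\xi_r$. Induction over the finitely many rings between two silent edges, one on either side of $e_v$, gives \eqref{dom}.

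Let $A$ be the event that $e_v$ is silent during $(t,t+s]$, so that $\Prob(A)=\e^{-s}$. We bound $D_{t+s}(v)$ by $1$ on $A$ and by \eqref{dom} on $A^c$. Since $D_t$ is independent of the rings after time $t$,
\begin{equation}\label{split}
\E D_{t+s}(v)\ \le\ \e^{-s}+m(t)\sum_{u\in\Z}\Prob(Z^u_s=v,\ A^c).
\end{equation}

It remains to compute the sum. By translation invariance of the walk,
\[
\sum_{u}\Prob(Z^u_s=v)=\sum_u\Prob(Z^0_s=v-u)=1.
\]
On $A$, a walker that reaches $v$ stays there, so $Z^u_s=v$ if and only if $Z^u$ visits $v$ during $[0,s]$. The latter event is independent of $A$, because the walker does not use the clock of $e_v$ before it first arrives at $v$. Hence
\[
\sum_u\Prob(Z^u_s=v,\ A)
=\e^{-s}\sum_u\Prob\big(Z^0\text{ visits }v-u\text{ during }[0,s]\big)
=\e^{-s}\rho(s).
\]
The sum in \eqref{split} therefore equals $1-\e^{-s}\rho(s)$. Taking the supremum over $v$ gives \eqref{rec}.
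\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $m^*=\limsup_{t\to\infty}m(t)\le1$. The coefficient of $m(t)$ in \eqref{rec} is nonnegative, being a sum of probabilities. Letting $t\to\infty$ thus gives
\[
m^*\le \e^{-s}+\big(1-\e^{-s}\rho(s)\big)\,m^*,
\]
that is, $m^*\le1/\rho(s)$. Now let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{notstrong} and \ref{weak}.
\end{proof}

The same inequality also bounds the speed of convergence.

\begin{corollary}\label{rate}
There is a constant $C$, depending only on $\mu$, such that $m(t)\le C/\sqrt{\log t}$ for all $t\ge2$ and every initial distribution.
\end{corollary}

\begin{proof}
Rewrite \eqref{rec} as
\[
m(t+s)-\tfrac1{\rho(s)}\le\big(1-\e^{-s}\rho(s)\big)\big(m(t)-\tfrac1{\rho(s)}\big).
\]
Iterating this, and using $m\le1\le\rho$, we get
\[
m(t)\le\frac1{\rho(s)}+\exp\big(-\e^{-s}\lfloor t/s\rfloor\big).
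\]
By the central limit theorem, $\rho(s)\ge\E|Z^0_s|\ge c\sqrt s$ for large $s$, with $c=c(\mu)>0$. The choice $s=\frac12\log t$ proves the bound for large $t$. Enlarging $C$ covers the remaining $t\ge2$.
\end{proof}

\begin{remark}
This section uses the geometry of $\cS$ only through \eqref{dist} and the bound $d\le1$. It therefore applies equally to opinions on a sphere, or in any bounded separable geodesic space with a measurable rule for choosing geodesics.
\end{remark}

\section{Invariant measures}\label{secinv}

Proposition \ref{weak} makes no assumption on the initial law, so we may apply it to any invariant measure.

\begin{proof}[Proof of Theorem \ref{inv}]
Constant configurations are fixed by \eqref{update}, so every law concentrated on them is invariant. Conversely, if the law of $\eta_0$ is invariant, then $\E D_0(v)=\E D_t(v)\le m(t)\to0$ for every $v$. Thus $\eta_0$ is a.s.\ constant.
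\end{proof}

\section{Further research}\label{future}

Corollary \ref{rate} holds for all initial configurations and takes no account of cancellation between clockwise and counterclockwise differences. It is natural to ask whether it is sharp in the worst case, and whether the decay is polynomial in the uniform model. Our argument controls only expectations, and it does not decide the conjecture of \cite{GHH} that the uniform model has no almost sure weak consensus. Nor does it extend to $\Z^n$ with $n\ge2$. There an edge has more than two neighboring edges, and the linear process in \eqref{dom} no longer conserves mass.

\end{document}
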